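\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathrm{N}}

\title{Logarithmic concavity of Schur polynomials from Pieri's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, from the definitions, of the theorem of Huh, Matherne, M\'esz\'aros, and St.~Dizier that normalized Schur polynomials are Lorentzian.
In place of algebraic geometry, the proof applies Pieri's rule one box at a time and completes a square at each step.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
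\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Schur polynomials record the ways to build a Young diagram out of horizontal strips.
For a partition $\lambda$ and $\mu\in\mathbb{N}^m$, a \emph{semistandard tableau} of shape $\lambda$ and weight $\mu$ is a chain of partitions
\[
\varnothing=\kappa^0\subseteq\kappa^1\subseteq\cdots\subseteq\kappa^m=\lambda
\]
in which $\kappa^i/\kappa^{i-1}$ is a \emph{horizontal strip} of size $\mu_i$, that is, a set of $\mu_i$ boxes in distinct columns.
The number of such chains is the \emph{Kostka number} $K_{\lambda\mu}$.
The \emph{Schur polynomial} and its \emph{normalization} are
\[
s_\lambda(x_1,\ldots,x_m)=\sum_\mu K_{\lambda\mu}\,x^\mu
\quad\text{and}\quad
\N(s_\lambda(x_1,\ldots,x_m))=\sum_\mu K_{\lambda\mu}\,\frac{x^\mu}{\mu!},
\]
where $\N$ is the linear operator that divides $x^\mu$ by $\mu!=\mu_1!\cdots\mu_m!$.
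Background on tableaux can be found in \cite{Ful97}.

Huh, Matherne, M\'esz\'aros, and St.~Dizier discovered that these polynomials are log-concave in two senses \cite[Theorems 1 and 2]{HMMS22}.

\begin{theorem}[Continuous]\label{Continuous}
If $\N(s_\lambda(x_1,\ldots,x_m))$ is nonzero, then it is log-concave on $\mathbb{R}^m_{>0}$.
\end{theorem}

Write $e_1,e_2,\ldots$ for the standard unit vectors, and put $K_{\lambda\mu}=0$ when $\mu$ has a negative entry.

\begin{theorem}[Discrete]\label{Discrete}
For all $\mu\in\mathbb{N}^m$ and $i,j\in[m]$,
\[
K_{\lambda\mu}^2\ge K_{\lambda,\mu+e_i-e_j}\,K_{\lambda,\mu-e_i+e_j}.
\]
\end{theorem}

Both statements come from their main result \cite[Theorem 3]{HMMS22}, which places normalized Schur polynomials among the Lorentzian polynomials of Br\"and\'en and Huh \cite{BH20}.

\begin{theorem}\label{MainTheorem}
For every partition $\lambda$ and every $m\ge1$, the polynomial $\N(s_\lambda(x_1,\ldots,x_m))$ is Lorentzian.
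\end{theorem}

All earlier proofs of Theorem \ref{MainTheorem} that we know rest on the Hodge index theorem or on stronger results of Hodge theory.
The original proof realizes $\N(s_\lambda)$ as the volume polynomial of a degeneracy locus.
It needs the class and the irreducibility of that locus \cite{Ful92}, and the Lorentzian property of volume polynomials of nef divisors \cite[Theorem 4.6]{BH20}.
Ross and Toma gave a second proof through Hodge--Riemann relations for Schur classes \cite{RT21}, and Larson and Stapledon extended those relations to rings with the K\"ahler package \cite{LS26}.
The recent generalizations to skew Schur, Schubert, key, and Grothendieck polynomials either build on the geometric theorem of \cite{HMMS22}, as in \cite{Zha26}, or construct further varieties \cite{ND26,NDW26,Cid26}.
A combinatorial proof is known when $\lambda$ has two columns; see Chin and Qin \cite{CQ25}.

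The proof given here uses only the definitions and the diagonalization of real quadratic forms, and its idea can be described in a few lines.
Let $h_n$ be the complete homogeneous symmetric polynomial in auxiliary variables $t_1,\ldots,t_r$, and let $\rho=(r-1,\ldots,1,0)$.
If $L$ is a linear functional on $\mathbb{R}[t_1,\ldots,t_r]$ that changes sign when two variables are exchanged, Pieri's rule gives
\[
L(t^\rho h_{\mu_1}\cdots h_{\mu_m})=\sum_\kappa L(t^{\kappa+\rho})\,K_{\kappa\mu}.
\]
We introduce the factors $h_n$ one at a time, writing $z^n$ for $h_n$, and show that quadratic forms $a\mapsto L(ga^2)$ attached to monomials $g$ continue to have at most one positive eigenvalue.
The usual recursion for $h_n$ splits each form into two earlier ones, according to $z=u+v$ with $u=z-t_k$ and $v=t_k$.
Such a sum could have two positive eigenvalues.
However, the identity
\begin{equation}\label{Square}
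(u+v)\,a^2+uv(u+v)\,\tau^2=u\,(a+\tau v)^2+v\,(a-\tau u)^2
\end{equation}
shows that the bound of two survives the addition of a square in a new variable $\tau$.
When that square has a positive coefficient, it accounts for one of the two eigenvalues.
To secure this positivity, we give every shape $\kappa$ a positive weight $L(t^{\kappa+\rho})$, and let the weights concentrate on $\lambda$ at the end.

The closest precedent for the method is the combinatorial atlas of Chan and Pak \cite{CP24}, an induction on matrices with one positive eigenvalue.
Our condition \eqref{Weights} on the weights is the cover-monotonicity in their inequality for poset antimatroids, which for Young diagrams concerns standard tableaux, and Lemma \ref{Start} is a close relative of the base case there.
Our use of \eqref{Square} is a variant, for forms with entries of both signs, of a lemma of Anari, Liu, Oveis Gharan, and Vinzant on sums of log-concave polynomials \cite[Lemma 3.3]{ALOV24}.
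The row-by-row recursion is classical; compare Wachs's treatment of flagged Schur polynomials \cite{Wac85}.
What we add is Lemma \ref{Step}, which carries the eigenvalue condition across a horizontal strip.

Section \ref{SectionMain} contains the whole proof.
Section \ref{SectionRelated} applies it to skew shapes and notes what it leaves out.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pieri's rule preserves hyperbolicity}\label{SectionMain}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Call a real quadratic form $Q$, or its matrix, \emph{hyperbolic} if it has at most one positive eigenvalue.
By diagonalization, this is equivalent to each of the following conditions:
\[
\text{$Q\le\varphi^2$ for some linear form $\varphi$}; \qquad \text{$Q\le0$ on some hyperplane}.
\]
In particular, a form bounded above by the pullback of a hyperbolic form under a linear map is hyperbolic.

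\begin{definition}[{\cite[Definition 2.1]{BH20}}]
A polynomial $F=\sum_{|\mu|=d}c_\mu x^\mu/\mu!$ in $m$ variables is \emph{strictly Lorentzian} if every $c_\mu$ is positive and, for every $\alpha\in\mathbb{N}^m$ with $|\alpha|=d-2$, the Hessian
\[
\nabla^2\partial^\alpha F=(c_{\alpha+e_i+e_j})_{i,j\in[m]}
\]
has signature $(+,-,\ldots,-)$.
Limits of strictly Lorentzian polynomials are called \emph{Lorentzian}.\footnote{Equivalently, the coefficients are nonnegative, the support is $\mathrm{M}$-convex, and the displayed Hessians are hyperbolic \cite[Theorem 2.25]{BH20}. We will not need this characterization.}
\end{definition}

Let $(p,j)$ denote the box in row $p\ge1$ and column $j\ge1$.
Consider positive weights $w(p,j)$ such that
\begin{equation}\label{Weights}
w(p,j)\ge w(p,j+1)+w(p+1,j)\quad\text{for all $p$ and $j$},
\end{equation}
and let $w(\kappa)$ be the product of the weights of the boxes of a partition $\kappa$.
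We obtain Theorem \ref{MainTheorem} as a limiting case of the following statement.

\begin{theorem}\label{Weighted}
For any positive weights satisfying \eqref{Weights} and any $d\ge0$, the polynomial
\[
\sum_{|\kappa|=d}w(\kappa)\,\N(s_\kappa(x_1,\ldots,x_m))
\]
is Lorentzian.
\end{theorem}

Fix $r\ge1$, and set $R_m=\mathbb{R}[t_1,\ldots,t_r,y_1,\ldots,y_m]$ for $m\ge0$.
A monomial $t^\beta y^\alpha$ is \emph{dominant} if $\beta_1\ge\cdots\ge\beta_r$, and \emph{strictly dominant} if $\beta_1>\cdots>\beta_r$.
The latter means that $\beta=\kappa+\rho$ for a partition $\kappa$ with at most $r$ parts.
A linear functional $L\colon R_m\to\mathbb{R}$ is \emph{alternating} if exchanging any two of $t_1,\ldots,t_r$ changes its sign.
Such a functional vanishes on every polynomial that is symmetric in two of these variables.

\begin{definition}
An alternating functional $L$ on $R_m$ is \emph{admissible} if, for every strictly dominant monomial $g$,
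\begin{enumerate}
\item[(a)] $L(g)>0$, and
\item[(b)] $a\mapsto L(ga^2)$ is hyperbolic on the space of linear forms $a\in R_m$.
\end{enumerate}
\end{definition}

Let $L_w$ be the unique alternating functional on $R_0$ with $L_w(t^{\kappa+\rho})=w(\kappa)$ for all partitions $\kappa$ with at most $r$ parts.

\begin{lemma}\label{Start}
The functional $L_w$ is admissible.
\end{lemma}

\begin{proof}
Only (b) needs proof.
Let $g=t^{\kappa+\rho}$ and $a=\sum_p a_pt_p$.
Let $P$ be the set of $p\in[r]$ for which $\kappa+e_p$ is a partition, and let $w_p=w(p,\kappa_p+1)$ be the weight of the added box.

If $q\in[r]\setminus P$, then $q\ge2$ and $gt_q$ is symmetric in $t_{q-1}$ and $t_q$. Hence
\[
L_w(gt_qt_p)=0\ \text{ for $p\ne q-1,q$},\qquad L_w(gt_q^2)=-L_w(gt_{q-1}t_q).
\]
If also $q-1\notin P$, the last number is zero, by the first equation for $q-1$. Therefore
\[
L_w(ga^2)=w(\kappa)\sum_{\substack{p,q\in P\\ p\ne q}}w_pw_q\,a_pa_q
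+\sum_{p\in P}\Big(H_p\,a_p^2+V_p\,(2a_pa_{p+1}-a_{p+1}^2)\Big),
\]
where $H_p=L_w(gt_p^2)$, and where $V_p=L_w(gt_pt_{p+1})$ if $p+1\in[r]\setminus P$ and $V_p=0$ otherwise.
These numbers correspond to adding a horizontal or a vertical domino to $\kappa$:
\[
H_p\in\{0,\ w(\kappa)\,w_p\,w(p,\kappa_p+2)\},\qquad
V_p\in\{0,\ w(\kappa)\,w_p\,w(p+1,\kappa_p+1)\}.
\]
Thus $V_p\ge0$, and $H_p+V_p\le w(\kappa)w_p^2$ by \eqref{Weights}.
Since $2a_pa_{p+1}-a_{p+1}^2\le a_p^2$, we get
\[
L_w(ga^2)\le w(\kappa)\Big(\sum_{p\in P}w_pa_p\Big)^2. \qedhere
\]
\end{proof}

Let $h_n(t_1,\ldots,t_k)$ be the sum of all monomials of degree $n$ in $t_1,\ldots,t_k$, which is zero for $n<0$.
For $k\ge2$ and all $n\in\mathbb{Z}$,
\begin{equation}\label{Recursion}
h_n(t_1,\ldots,t_k)=h_n(t_1,\ldots,t_{k-1})+t_k\,h_{n-1}(t_1,\ldots,t_k).
\end{equation}
The next lemma is Pieri's rule for the first $k$ rows.

\begin{lemma}\label{Pieri}
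If $L$ is alternating, $t^\beta y^\alpha$ is dominant, and $k\in[r]$, then
\[
L\big(t^\beta y^\alpha\,h_n(t_1,\ldots,t_k)\big)=\sum_\gamma L(t^\gamma y^\alpha),
\]
where, with $\beta_0=\infty$, the sum is over all $\gamma\in\mathbb{N}^r$ such that
\[
|\gamma|=|\beta|+n,\qquad \beta_p\le\gamma_p<\beta_{p-1}\ \text{ for $p\le k$},\qquad \gamma_p=\beta_p\ \text{ for $p>k$}.
\]
For admissible $L$ the sum is nonnegative, and it is positive if $t^\beta y^\alpha$ is strictly dominant and $n\ge0$.
\end{lemma}

\begin{proof}
The formula is clear if $k=1$ or $n<0$, and otherwise we use induction on $k+n$.
If $\beta_{k-1}=\beta_k$, the left side vanishes by symmetry and the sum is empty.
If $\beta_{k-1}>\beta_k$, then $t_kt^\beta y^\alpha$ is dominant, and the two terms of \eqref{Recursion} give the summands with $\gamma_k=\beta_k$ and with $\gamma_k>\beta_k$, respectively.

Every $t^\gamma y^\alpha$ in the sum is dominant, so an admissible $L$ is positive or zero on it.
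In the strictly dominant case with $n\ge0$, the summand $\gamma=\beta+ne_1$ is positive.
\end{proof}

We come to the main step. Write $z=y_{m+1}$, so that $R_{m+1}=R_m[z]$.

\begin{lemma}\label{Step}
If $L$ is admissible on $R_m$, then the functional on $R_{m+1}$ defined by
\[
fz^n\longmapsto L\big(f\,h_n(t_1,\ldots,t_r)\big),\qquad f\in R_m,\ n\ge0,
\]
is admissible.
\end{lemma}

\begin{proof}
For $k\in[r]$, define a functional $L_k$ on $R_m[z,z^{-1}]$ by
\[
L_k(fz^n)=L\big(f\,h_n(t_1,\ldots,t_k)\big),\qquad f\in R_m,\ n\in\mathbb{Z}.
\]
It is alternating in $t_1,\ldots,t_k$, and for $k\ge2$ the recursion \eqref{Recursion} says that
\begin{equation}\label{Restriction}
L_k\big((z-t_k)\,G\big)=L_{k-1}(zG)\quad\text{for all $G\in R_m[z,z^{-1}]$}.
\end{equation}
The functional in the statement is the restriction of $L_r$, and it satisfies (a) by Lemma \ref{Pieri}.
To prove (b), we show by induction on $k+n$ that
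\[
Q(a)=L_k(gz^na^2)
\]
is hyperbolic on linear forms $a\in R_{m+1}$, for all $k\in[r]$, all $n\ge-1$, and all strictly dominant monomials $g\in R_m$.

If $n=-1$, then $Q$ vanishes on the hyperplane of forms that do not involve $z$.
If $n\ge0$ and $k=1$, then $Q(a)=L\big(gt_1^n\,(a|_{z=t_1})^2\big)$, which is hyperbolic because $gt_1^n$ is strictly dominant.

Now let $n\ge0$ and $k\ge2$, and put
\[
A(a)=L_{k-1}(gz^na^2),\qquad B(a)=L_k(gt_kz^{n-1}a^2),\qquad c=L_{k-1}(gt_kz^{n+1}).
\]
The form $A$ is hyperbolic by induction.
The monomial $gt_k$ is dominant, so $c\ge0$ by Lemma \ref{Pieri}.
Take $u=z-t_k$ and $v=t_k$ in \eqref{Square}, multiply by $gz^{n-1}$, and apply $L_k$.
By \eqref{Restriction}, the result is
\begin{equation}\label{Key}
Q(a)+c\,\tau^2=A(a+\tau v)+B(a-\tau u)\quad\text{for all $a$ and all $\tau\in\mathbb{R}$}.
\end{equation}

Suppose first that $gt_k$ is strictly dominant.
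Then $B$ is hyperbolic by induction, and $c>0$ by Lemma \ref{Pieri}.
As a form in the pair $(a,\tau)$, each term on the right of \eqref{Key} is nonpositive on a hyperplane, so their sum has at most two positive eigenvalues.
The left side has one more positive eigenvalue than $Q$.
Hence $Q$ is hyperbolic.

Otherwise, $gt_k$ is symmetric in $t_{k-1}$ and $t_k$.
Choose $\tau=a_{k-1}-a_k$, where $a_p$ is the coefficient of $t_p$ in $a$.
Then $a-\tau u$ is also symmetric in $t_{k-1}$ and $t_k$, so $B(a-\tau u)=0$.
Now \eqref{Key} gives
\[
Q(a)\le A\big(a+(a_{k-1}-a_k)\,t_k\big),
\]
and again $Q$ is hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Weighted}]
For $d\le1$ it suffices that the coefficients are nonnegative, so let $d\ge2$.
Take $r=d$, and write $h_n=h_n(t_1,\ldots,t_r)$.
Lemma \ref{Start} and $m$ applications of Lemma \ref{Step} show that
\[
L(fy^\mu)=L_w(f\,h_{\mu_1}\cdots h_{\mu_m}),\qquad f\in R_0,
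\]
defines an admissible functional on $R_m$.
For $k=r$, $\beta=\kappa+\rho$, and $\gamma=\eta+\rho$, the inequalities in Lemma \ref{Pieri} read $\kappa_p\le\eta_p\le\kappa_{p-1}$, which says that $\eta/\kappa$ is a horizontal strip.
Applying that lemma in turn to the alternating functionals $f\mapsto L_w(fh_{\mu_{i+1}}\cdots h_{\mu_m})$ for $i=1,\ldots,m$, we find
\[
c_\mu:=L(t^\rho y^\mu)=\sum_{|\kappa|=d}w(\kappa)K_{\kappa\mu}\quad\text{for $|\mu|=d$}.
\]
The polynomial in the theorem is therefore $\sum_\mu c_\mu x^\mu/\mu!$.
By (a), every $c_\mu$ is positive.
By (b) for $g=t^\rho y^\alpha$, restricted to the span of $y_1,\ldots,y_m$, every matrix $M=(c_{\alpha+e_i+e_j})_{i,j}$ with $|\alpha|=d-2$ is hyperbolic.

A standard perturbation makes these matrices nonsingular.
For $0<\theta<1$, multiply each $c_\mu$ by $\theta^{\sum_i\binom{\mu_i}{2}}$.
This replaces $M$ by a positive multiple of
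\[
D\,\big(M-(1-\theta)\operatorname{diag}(M_{11},\ldots,M_{mm})\big)\,D,
\qquad D=\operatorname{diag}(\theta^{\alpha_1},\ldots,\theta^{\alpha_m}).
\]
The middle factor has positive entries and is negative definite on a hyperplane, so its signature is $(+,-,\ldots,-)$.
Thus the perturbed polynomial is strictly Lorentzian, and we let $\theta\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
For $0<\varepsilon\le1$, put
\[
w_\varepsilon(p,j)=
\begin{cases}
2^{-p-j}&\text{if $(p,j)$ is a box of $\lambda$},\\
\varepsilon\,2^{-p-j}&\text{otherwise}.
\end{cases}
\]
If a box lies outside $\lambda$, so do its right and lower neighbors, and hence \eqref{Weights} holds.
The number $w_\varepsilon(\lambda)$ does not depend on $\varepsilon$, while every other partition of the same size has a box outside $\lambda$.
Consequently,
\[
\N(s_\lambda)=\lim_{\varepsilon\to0}\ \frac{1}{w_\varepsilon(\lambda)}\sum_{|\kappa|=|\lambda|}w_\varepsilon(\kappa)\,\N(s_\kappa).
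\]
By definition, the set of Lorentzian polynomials is closed under limits and positive scaling, so Theorem \ref{Weighted} completes the proof.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{Continuous} and \ref{Discrete}]
These deductions are the ones in \cite{HMMS22}.
A nonzero Lorentzian polynomial is log-concave on the positive orthant \cite[Theorem 2.30]{BH20}, which gives Theorem \ref{Continuous}.
Theorem \ref{Discrete} is trivial unless $i\ne j$, $|\mu|=|\lambda|$, and $\alpha=\mu-e_i-e_j\in\mathbb{N}^m$.
In that case, the Hessian of $\partial^\alpha\N(s_\lambda)$ is hyperbolic by Theorem \ref{MainTheorem} and the continuity of eigenvalues. So is its principal submatrix
\[
\begin{pmatrix}K_{\lambda,\mu+e_i-e_j}&K_{\lambda\mu}\\ K_{\lambda\mu}&K_{\lambda,\mu-e_i+e_j}\end{pmatrix}.
\]
This matrix has nonnegative entries and is not positive definite, so its determinant is at most zero.
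\end{proof}

Some restriction on the weights in Theorem \ref{Weighted} is necessary.

\begin{example}
In three variables, the Hessian of $\frac{\partial}{\partial x_1}\N(s_{(3)}+s_{(1,1,1)})$ is
\[
\begin{pmatrix}1&1&1\\1&1&2\\1&2&1\end{pmatrix},
\]
with eigenvalues $-1$ and $2\pm\sqrt3$. Thus $\N(s_{(3)}+s_{(1,1,1)})$ is not Lorentzian.
It is nevertheless the limit of $\sum_{|\kappa|=3}w(\kappa)\N(s_\kappa)$ for the positive weights
\[
w(1,1)=1,\qquad w(1,2)=w(2,1)=\varepsilon,\qquad w(1,3)=w(3,1)=\varepsilon^{-1}.
\]
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Related Lorentzian polynomials}\label{SectionRelated}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Skew Schur polynomials}

For partitions $\nu\subseteq\lambda$, the \emph{skew Schur polynomial} $s_{\lambda/\nu}$ is defined like $s_\lambda$, using chains of horizontal strips that start at $\nu$.
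The following statement was conjectured in \cite[Conjecture 19]{HMMS22} and proved, with geometric input, by Nguyen-Dang \cite{ND26} and by Zhang \cite{Zha26}.

\begin{proposition}
For all $\nu\subseteq\lambda$, the polynomial $\N(s_{\lambda/\nu}(x_1,\ldots,x_m))$ is Lorentzian.
\end{proposition}

\begin{proof}
In the proof of Theorem \ref{Weighted}, take $d=|\lambda|-|\nu|$ and $r=|\lambda|$, and replace $t^\rho$ by the strictly dominant monomial $t^{\nu+\rho}$.
The chains produced by Lemma \ref{Pieri} now start at $\nu$, so
\[
\sum_{\kappa\supseteq\nu,\ |\kappa|=|\lambda|}w(\kappa)\,\N(s_{\kappa/\nu}(x_1,\ldots,x_m))
\]
is Lorentzian. Take $w=w_\varepsilon$, divide by $w_\varepsilon(\lambda)$, and let $\varepsilon\to0$.
\end{proof}

\subsection{Schubert and key polynomials}

The geometric proofs yield information that ours does not.
They exhibit $\N(s_\lambda)$ as a volume polynomial, and they apply to complements of Schubert polynomials \cite[Theorem 6]{HMMS22} and to Schubert and key polynomials themselves \cite{NDW26}.
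Is there a recursion for these families to which \eqref{Square} can be applied?

\end{document}
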